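\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Mo}{{\mathcal Z}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\CC}{{\mathcal C}}
\renewcommand{\k}{\Bbbk}
\def\set#1{\{#1\}}
\def\angl#1{\langle #1\rangle}

\begin{document}

\title[Obstruction graphs and Massey products]
{Moment-angle complexes, obstruction graphs, and Massey products of
arbitrary classes of degree three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The third cohomology group of a moment-angle complex $\Mo_K$ has a basis
indexed by the missing edges of $K$. Denham--Suciu and Grbi\'c--Linton
detect the non-trivial triple Massey products of basis elements by graphs
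on six vertices. We show that this criterion fails for arbitrary classes
of degree three, and give the complete criterion over every field of
characteristic other than $2$. The minimal obstruction graphs have at most
twelve vertices, and this bound is attained. As an application, the
moment-angle manifold of a fullerene carries such a product if and only if
two pentagonal facets are adjacent.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Moment-angle complexes}
Let $K$ be a finite simplicial complex without ghost vertices, let
$\Gamma$ be its $1$-skeleton, and let $\Mo_K=\Mo_K(D^2,S^1)$ be its
moment-angle complex. Fix a field $\k$. The space $\Mo_K$ is
$2$-connected, and $H^3(\Mo_K,\k)$ has one basis element $[e]$ for each
pair $e$ of non-adjacent vertices of $\Gamma$. We call such a pair a
\emph{gap}. A Massey product is \emph{non-trivial} if it is defined and
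does not contain zero.

\subsection{Massey products in lowest degree}\label{intro:old}
The first non-trivial Massey products in moment-angle complexes are due
to Baskakov \cite{Ba03}; for higher products, see \cite{Li,GL21}.
Denham and Suciu \cite[Theorem 6.1.1]{DS07} state that a non-trivial
product $\angl{\alpha,\beta,\gamma}$ of classes of degree three exists
exactly when $\Gamma$ contains one of five induced subgraphs on six
vertices. Grbi\'c and Linton \cite{GL20} took non-zero indeterminacy into
account, and enlarged the list to eight graphs.

Both proofs assume that each of the three classes is supported on a single
gap. This is a real restriction. Let $\Theta$ be the graph on seven
vertices formed by the three paths
\[
y,z,y',\qquad y,a,b,y',\qquad y,a',b',y'.
\]
It has girth five, so it contains none of the eight graphs. Nevertheless,
\begin{equation}\label{eq:theta}
\big\langle\,[\set{a,b'}],\ [\set{y,y'}],\ [\set{b,z}]+[\set{a',z}]\,
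\big\rangle
\end{equation}
is non-trivial over every field (Example \ref{ex:theta}). Each summand of
the third class gives a trivial product, but the two trivializations
require different primitives for the product of the first two classes.

\subsection{The classification}
A \emph{hole} is an induced cycle of length at least four. The words
\emph{square}, \emph{pentagon} and \emph{hexagon} always refer to holes.
Two gaps are \emph{opposite} if their union is a square. A gap is a
\emph{diagonal} if it is opposite to some gap.

Fix a gap $f=\set{y,y'}$. A \emph{node} (for $f$) is a gap which is
disjoint from $f$ and not opposite to $f$. The \emph{cross gaps} of a node
$e$ are the gaps $\set{v,t}$ with $v\in e$ and $t\in f$; there are between
one and four of them. An \emph{$f$-diagonal} is a gap opposite to a node.

\begin{definition}
An \emph{obstruction} in $\Gamma$ is a gap $f=\set{y,y'}$ together with
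one of the following.
\begin{enumerate}
\item[(I)] A node $e$, each cross gap of which is an $f$-diagonal or lies
on a pentagon that contains $f$ but not $e$.
\item[(II)] A hexagon $(y,p,q,y',s,r)$ such that $\set{y,q}$ and
$\set{p,y'}$ are $f$-diagonals.
\item[(III)] Two distinct hexagons $(w,y,p,c,p',y')$ and
$(w,y,p,c',p',y')$ such that $\set{y,c}$ and $\set{c',y'}$ are
$f$-diagonals.
\end{enumerate}
\end{definition}

\begin{theorem}\label{th:main}
Suppose $\operatorname{char}\k\ne2$. The following are equivalent:
\begin{enumerate}
\item[(i)] Some classes $\alpha,\beta,\gamma\in H^3(\Mo_K,\k)$ have a
non-trivial Massey product $\angl{\alpha,\beta,\gamma}$.
\item[(ii)] The graph $\Gamma$ has an obstruction.
\item[(iii)] Some full subcomplex of $K$ with at most twelve vertices
satisfies {\rm(i)}.
\end{enumerate}
The number twelve cannot be lowered. When these conditions hold, one may
take $\beta$ to be a basis element, and $\alpha,\gamma$ to be sums of basis
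elements with at most five terms in total.
\end{theorem}

Thus (i) is governed by a finite list of induced subgraphs, the same for
all these fields. The eight graphs of \cite{GL20} are instances of type
(I). The theorem covers characteristic $0$, which is the setting of
\cite{DS07}. In characteristic $2$ we prove that (ii) implies (i), and
that the converse holds if $\Gamma$ has no squares. We do not know whether
the converse always holds in that characteristic.

\subsection{Moment-angle manifolds}
If $\Gamma$ has no squares, the criterion says that two pentagons share a
gap (Corollary \ref{cor:sqfree}). It follows that the moment-angle
manifold of a fullerene satisfies (i) exactly when the fullerene has two
adjacent pentagonal facets (Corollary \ref{cor:full}). The dodecahedron is
an example. Hence the vanishing statement for polytopes without $4$-belts
in \cite[Proposition 4.8]{BEMPP}, which was deduced from \cite{DS07}, does
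not hold for arbitrary classes. Zhuravleva \cite{Zh} had found
non-trivial products in these manifolds with one factor of degree four.

\subsection{Outline}
As in \cite{Ba03,DS07,GL20}, we compute with cochains on full
subcomplexes. In Section \ref{sec:cochains} we express Massey cocycles as
linking numbers in an octahedron, and in Section \ref{sec:nontriv} we
deduce that obstructions give non-trivial products. Sections
\ref{sec:structure} and \ref{sec:chains} describe graphs without
obstructions. The way we group squares into joins is akin to constructions
used for right-angled Coxeter groups \cite{DT,BHS}. In Section
\ref{sec:triv} we trivialize all products over such graphs. Section
\ref{sec:appl} contains the bound and the applications.

\section{Cellular cochains and linking numbers}\label{sec:cochains}

\subsection{The cochain algebra}
Let $\k[K]$ be the Stanley--Reisner ring, with generators $x_v$ of degree
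$2$, and put
\[
R(K)=\big(\k[K]\otimes\textstyle\bigwedge[u_v]\big)/(x_v^2,\,x_vu_v),
\qquad \deg u_v=1,\quad du_v=x_v.
\]
This DGA is quasi-isomorphic to the singular cochain algebra of $\Mo_K$
\cite[Theorem 1.1]{Fr}, so it computes Massey products. It is a direct sum
of subcomplexes $R_J$, indexed by sets of vertices, which we call
multidegrees. Up to a shift, $R_J$ is the augmented cochain complex of the
full subcomplex $K_J$, with $x_\sigma u_{J\setminus\sigma}$ corresponding
up to sign to the indicator function of $\sigma$; see \cite[\S3.2]{BP}.
We have $R_IR_J\subseteq R_{I\cup J}$, and $R_IR_J=0$ if $I$ meets $J$.

For a gap $e=\set{v,v'}$, the cocycles $e_v=x_vu_{v'}$ and
$e_{v'}=x_{v'}u_v$ differ by $d(u_vu_{v'})$, and both represent $[e]$.
Choose one of them and call it $\hat e$. We identify a class
$\alpha=\sum\alpha_e[e]$ with the cocycle $\sum\alpha_e\hat e$. A product
$[e][f]$ is non-zero exactly when $e$ and $f$ are opposite. Therefore
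\begin{equation}\label{eq:zero}
\alpha\beta=0\text{ in cohomology}\iff
\alpha_e\beta_f=\alpha_f\beta_e\text{ for all opposite }e,f.
\end{equation}
Up to sign, $\angl{\alpha,\beta,\gamma}$ consists of the classes of
\begin{equation}\label{eq:omega}
\omega=\alpha Y+\gamma X,\qquad dX=\alpha\beta,\quad dY=\gamma\beta.
\end{equation}

In deciding triviality, we may discard the components of $X$ and $Y$ in
multidegrees of size other than four. Then $X,Y$ are sums of $0$-cochains,
and $\omega$ is a sum of $1$-cochains on six-vertex subcomplexes. Only
$\Gamma$ enters the problem, so we assume that $K$ is flag. Since induced
cycles generate the cycle space, \emph{$\omega$ is exact if and only if
each component $\omega_J$ vanishes on every hole in $J$.}

\subsection{Weights}\label{ss:weights}
Fix $f=\set{y,y'}$. A \emph{primitive} for a node $e$ is a cochain
$X\in R_{e\cup f}$ of degree five with $dX=\hat e\hat f$. View $X$ as a
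$0$-cochain on the four-cycle $e*f\supset K_{e\cup f}$. In $R(e*f)$ we have
\[
dX=\hat e\hat f-\sum\lambda_{vt}\,e_vf_t,
\]
summed over the cross gaps of $e$. We call $\lambda$ the \emph{weight} of
$X$. All the $e_vf_t$ represent the same non-zero class in $R(e*f)$, so
$\sum\lambda_{vt}=1$.

Conversely, given a cross gap $\set{v,t}$, write
$\hat e=e_v+d\varepsilon_v$ and $\hat f=f_t+d\varepsilon_t$, with
$\varepsilon_v\in R_e$ and $\varepsilon_t\in R_f$. Then
\begin{equation}\label{eq:prim}
\varepsilon_v\hat f-e_v\varepsilon_t
\end{equation}
is a primitive whose weight is concentrated on $\set{v,t}$. Affine
combinations of these realize every $\lambda$ of sum $1$. We put
$m(\lambda)=\sum_v\lambda_{vy}$.

\subsection{The value on a hole}

\begin{lemma}\label{lem:holes}
Let $e,g$ be disjoint nodes, with primitives $X,Y$ of weights
$\lambda,\mu$. Up to exchanging $e$ and $g$, a hole $H$ in $e\cup f\cup g$
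is of one of the following kinds, and the value of $\hat eY+\hat gX$ on
$H$ is as indicated, up to sign.
\begin{enumerate}
\item[(0)] $H$ is a square with diagonal $f$. The value is $0$.
\item[(1)] $H$ contains $g$ and just one vertex $v$ of $e$. Then $H$ is a
square, or a pentagon containing $f$, and it contains exactly one cross
gap $\set{v,t}$ of $e$. The value is $\lambda_{vt}$.
\item[(2)] $H$ contains $e\cup g$, and the vertices of $e$ and $g$
alternate in cyclic order. The value is $m(\lambda)-m(\mu)$.
\item[(3)] $H=(y,p,q,y',s,r)$, with $e=\set{p,r}$ and $g=\set{q,s}$. The
value is $\lambda_{py'}-\mu_{sy}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The complex $K_{e\cup f\cup g}$ lies in the octahedral sphere $O=e*f*g$.
In $R(O)$,
\[
d(\hat eY+\hat gX)=\sum\lambda_{vt}\,e_vf_t\hat g
-\sum\mu_{zt}\,\hat ef_tg_z .
\]
The eight cocycles $e_vf_tg_z$ are cohomologous. So, for one orientation
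of $O$, they are the indicator functions of its oriented triangles. Let
$\Delta$ be a disk in $O$ bounded by $H$. A cross gap is an edge of $O$
but not of $H$, so its two triangles lie on the same side of $H$. By
Stokes' formula, the value is $\lambda(\Delta)-\mu(\Delta)$, where each
term is the total weight of the cross gaps inside $\Delta$.

If $H$ contains neither $e$ nor $g$, then $H=(y,v,y',z)$ with $v\in e$ and
$z\in g$, and we can take $\set{v,z}$ to be the only interior edge of
$\Delta$. For the square $g\cup\set{v,t}$, take $\set{v,t}$ to be the only
interior edge. A pentagon on $g\cup f\cup\set v$ has the form
$(v,t',z,t,z')$ with $t,t'\in f$; take the interior edges $\set{v,z}$ and
$\set{v,t}$. A hole of kind (2) is obtained from the equator $e*g$ by
pushing at most one edge across a triangle at $y$, and at most one across
a triangle at $y'$. It therefore separates the cross gaps at $y$ from
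those at $y'$. Finally, if $H$ contains $e$ and $g$ and they do not
alternate, then $H$ is as in (3); take the interior edges $\set{y,s}$,
$\set{s,p}$, $\set{p,y'}$.
\end{proof}

A hole of kind (2) will be called a \emph{link} between $e$ and $g$.

\section{Non-trivial Massey products}\label{sec:nontriv}

In this section $\k$ is any field.

\subsection{Sums of nodes}
Let $\A$ and $\CC$ be disjoint sets of nodes for $f$. Put
$\alpha=\sum_{e\in\A}[e]$ and $\gamma=\sum_{g\in\CC}[g]$. By
\eqref{eq:zero}, the product $\angl{\alpha,[f],\gamma}$ is defined.

\begin{lemma}\label{lem:nec}
If this product is trivial, then the members of $\A\cup\CC$ have weights
with the following property. Let $e\in\A$ and $g\in\CC$ be disjoint, and
let $H\subseteq e\cup f\cup g$ be a hole of kind {\rm(1)} or {\rm(2)} that
contains no member of $\A\cup\CC$ other than $e$ and $g$. Then the value
given in Lemma \ref{lem:holes} is zero.
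\end{lemma}

\begin{proof}
Choose $X,Y$ with $\omega$ exact, and write $X_h,Y_h$ for their components
in multidegree $h\cup f$. Take the weights of $X_e$ for $e\in\A$ and of
$Y_g$ for $g\in\CC$. In multidegree $e\cup f\cup g$, the cocycle $\omega$
is $\hat eY_g+\hat gX_e$ plus terms $\hat hX_{h'}$ or $\hat hY_{h'}$,
where $h\sqcup h'=e\cup g$ and $h\in\A\cup\CC$ differs from $e,g$. Such an
$h$ has a vertex $v\notin H$. As $H$ omits at most one vertex of
$e\cup g$, it contains $h'$. So $h'\notin\A\cup\CC$, and $X_{h'},Y_{h'}$
are cocycles. We may then replace $\hat h$ by $h_v$, and the term vanishes
on $H$.
\end{proof}

\subsection{Proof of ``(ii)$\Rightarrow$(i)'' of Theorem \ref{th:main}}
In each case we choose $\A$ and $\CC$ so that the conclusion of Lemma
\ref{lem:nec} is impossible.

\emph{Type} (I). Let $\A=\set e$. For each cross gap $\set{v,t}$ of $e$,
put one node in $\CC$: either a node opposite to $\set{v,t}$, or the
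complement of $f\cup\set v$ in the given pentagon. These nodes are
disjoint from $e$. The corresponding holes force every $\lambda_{vt}$ to
vanish, whereas $\sum\lambda_{vt}=1$.

\emph{Type} (II). Let $h,h'$ be nodes opposite to $\set{y,q}$ and
$\set{p,y'}$, respectively. Neither lies on the hexagon, and $h\ne h'$
because $h$ is not opposite to $f$. Take $\A=\set{\set{q,r},h'}$ and
$\CC=\set{\set{p,s},h}$. The two squares give $m=0$ at $\set{q,r}$ and
$m=1$ at $\set{p,s}$. The hexagon requires these numbers to be equal.

\emph{Type} (III). Let $h,h'$ be nodes opposite to $\set{y,c}$ and
$\set{c',y'}$. Neither lies on either hexagon. Take
$\A=\set{\set{w,c},\set{w,c'}}$ and $\CC=\set{h,\set{p,p'},h'}$. The
squares give $m=0$ at $\set{w,c}$ and $m=1$ at $\set{w,c'}$. The hexagons
require both to equal the value of $m$ at $\set{p,p'}$. \qed

\begin{example}\label{ex:theta}
In the graph $\Theta$ of \S\ref{intro:old}, the node $\set{a,b'}$ has
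cross gaps $\set{a,y'}$ and $\set{b',y}$, one on each pentagon. This is an
obstruction of type (I), and the resulting product is \eqref{eq:theta}.
\end{example}

\section{Graphs without obstructions}\label{sec:structure}

\emph{In Sections \ref{sec:structure}--\ref{sec:triv} we assume that
$\Gamma$ has no obstruction.} The same then holds for its induced
subgraphs. We write $v\sim w$ for adjacency. We say that $v$ is
\emph{near} $w$, and write $v\approx w$, if $v\sim w$ or $\set{v,w}$ is a
diagonal.

\subsection{Blocks}
A \emph{block} is a maximal set $W$ of vertices which induces a join of
two non-complete graphs. Its \emph{factors} are the components of the
complement of the graph induced on $W$. At least two factors contain gaps,
and gaps in different factors are opposite. Thus any two vertices of a
block are near. Every square lies in a block.

\begin{lemma}\label{lem:convex}
If $W$ is a block and $v\notin W$, the neighbors of $v$ in $W$ form a
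clique.
\end{lemma}

\begin{proof}
By maximality, $v$ has a non-neighbor in each factor with at least two
vertices. Suppose $v$ is adjacent to both ends of a gap in a factor $U$.
Since $U$ is connected in the complement graph, there are gaps
$\set{s',s}$ and $\set{s,y}$ in $U$ with $v\sim s,s'$ and $v\not\sim y$.
Choose a gap $e$ in another factor, containing a non-neighbor of $v$. For
$f=\set{v,y}$, both $e$ and $\set{s,s'}$ are nodes. Each cross gap of $e$
contains $v$ and is opposite to $\set{s,s'}$. This is an obstruction of
type (I).
\end{proof}

Consequently, a gap opposite to a gap of $W$ lies in $W$. Two blocks
sharing a gap therefore have the same gaps, and then coincide by the
lemma. So each diagonal lies in a unique block.

\begin{lemma}
Let $f=\set{y,y'}$ be a gap.
\begin{enumerate}
\item[(B0)] If $f$ is not a diagonal, then no gap has both of its vertices
near both $y$ and $y'$.
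\end{enumerate}
If instead $f$ lies in a block $W$, then:
\begin{enumerate}
\item[(B1)] Every vertex near both $y$ and $y'$ lies in $W$.
\item[(B2)] There are no $p,q\notin W$ with
$y\approx p\approx q\approx y'$.
\item[(B3)] Every induced path $y,p,q,y'$ lies in $W$.
\end{enumerate}
In particular, a square or pentagon that contains a gap of $W$ lies in $W$.
\end{lemma}

\begin{proof}
A gap violating (B0) gives an obstruction of type (I).

For (B1), suppose $v\notin W$ is near $y$ and $y'$. By Lemma
\ref{lem:convex}, a gap opposite to $f$ contains a vertex $w\not\sim v$,
and $\set{v,w}$ is a node. Its cross gaps contain $v$. They are diagonals
of blocks other than $W$, hence $f$-diagonals. This is again type (I).

In (B2), the pairs $\set{y,q}$ and $\set{p,y'}$ would be non-diagonal gaps
by (B1), and would violate (B0). In (B3), one of $p,q$ lies in $W$ by
(B2), and then so does the other by (B1).
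\end{proof}

\subsection{Pentagons and hexagons}
A \emph{center} of a pentagon is a vertex adjacent to all five of its
vertices.

\begin{lemma}
Let $C$ be a pentagon and $\set{y,y'}$ any gap of $C$.
\begin{enumerate}
\item[(P1)] A vertex outside $C$ adjacent to $y$ and $y'$ is a center of
$C$.
\item[(P2)] If $C$ lies in no block, a vertex outside $C$ near $y$ and
$y'$ is a center of $C$.
\item[(P3)] No other pentagon contains $\set{y,y'}$.
\item[(P4)] If $C$ lies in no block, and $y,p,q,y'$ is an induced path not
contained in $C$, then $p,q\notin C$, and both are adjacent to every
common neighbor of $y$ and $y'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $C=(y,a,b,y',z)$, and let $v$ be as in (P1) or (P2). If
$v\not\sim a$, the node $\set{v,a}$ gives an obstruction of type (I). So
$v\sim a$, and likewise $v\sim b$. The same argument for the gaps
$\set{a,y'}$ and $\set{y,b}$ shows that $v$ is a center.

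Let $C'=(y,a',b',y',z')$ be another pentagon. If $a\sim b'$, then (P1)
gives in turn $b'=b$, $a'=a$ and $z'=z$. So $a\not\sim b'$. Then
$b'\notin C$ and $a\notin C'$, and the node $\set{a,b'}$ gives an
obstruction of type (I). This proves (P3).

In (P4), $p\in C$ would mean $p=a$, and then $q=b$ by (P1). So $p\notin C$,
and likewise $q\notin C$. A common neighbor $z'$ of $y,y'$ is adjacent to
$p$ or $q$, by (P3). If, say, $z'\sim p$ and $z'\not\sim q$, the square
$(p,q,y',z')$ gives $p\approx y'$, contrary to (P2).
\end{proof}

\begin{lemma}\label{lem:hex}
A hexagon that lies in no block contains at most one diagonal, and none of
its antipodal pairs is a diagonal.
\end{lemma}

\begin{proof}
The second assertion follows from (B3). Label the hexagon $1,\dots,6$, and
suppose it has two diagonals. Up to symmetry, they are $\set{1,3}$ and one
of $\set{2,4}$, $\set{3,5}$, $\set{4,6}$. The first case is an obstruction
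of type (II) with $f=\set{1,4}$. In the second, the gaps $\set{3,6}$ and
$\set{1,5}$ violate (B0). In the third, $\set{1,4}$ and $\set{3,6}$ do.
\end{proof}

\section{Chains of links}\label{sec:chains}

\subsection{Bound and special nodes}
Throughout this section, $f=\set{y,y'}$ is a gap which is not a diagonal.
Thus no hole containing $f$ lies in a block. Let $A$ be the set of
vertices adjacent to $y$ but not to $y'$, and define $A'$ symmetrically.
A \emph{lane} is an edge from $A$ to $A'$.

A node is \emph{$y$-bound} if both of its vertices are near $y$, and
similarly for $y'$. If $f$ lies on a pentagon, that pentagon is unique by
(P3), and we denote it by
\[
C=(y,a,b,y',z).
\]
In this case a node $\set{a,v}$ with $v\notin C$ and $v\approx y'$ is
called \emph{special}. A node is \emph{terminal} if it is $y'$-bound or
special. By (B0) and (P2), no terminal node is $y$-bound.

The nodes and links form a graph, whose paths we call \emph{chains}.
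The goal of this section is the following result.

\begin{proposition}\label{prop:chain}
No chain joins a $y$-bound node to a terminal node.
\end{proposition}

A link is a \emph{block link} if it lies in a block. Any other link is
either a \emph{pentagon link}, containing exactly one of $y,y'$, or a
hexagon containing $f$. Such a hexagon is \emph{long} if $y,y'$ are
antipodal, and \emph{short} otherwise. The long hexagon $(y,p,q,y',s,r)$
links $\set{p,s}$ to $\set{q,r}$. The short hexagon $(w,y,p,c,p',y')$
links $\set{w,c}$ to $\set{p,p'}$.

\subsection{Pentagon links}

\begin{lemma}\label{lem:pent}
Let $H$ be a pentagon link between $e$ and $g$.
\begin{enumerate}
\item[(a)] Neither $e$ nor $g$ is $y$-bound or $y'$-bound.
\item[(b)] If $e$ is linked to $h\ne g$, and $g$ is linked to $h'\ne e$,
then $h$ is linked to $h'$.
\item[(c)] If $e=\set{a,v}$ with $v\notin C$, then $v\not\sim z$, the
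nodes $e,g$ have no other links, and $b\notin g$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a) and (b) we may assume $y\in H$. Each of $e,g$ consists of a
neighbor and a non-neighbor of $y$, and the latter is not near $y$. As
$y'$ is not a center of $H$, (P2) completes the proof of (a).

Let $H_1$ link $e=\set{p,c}$ to $h\neq g$, where $p\sim y$. Since $e$ is
not a diagonal, (P3) shows that $H_1$ is a hexagon. On $H_1$, the vertex
$c$ is at distance two from exactly one of $y,p$. The intermediate vertex
is not a center of $H$, so by (P1) it belongs to $g$. Thus $H_1$ is
obtained from $H$ by replacing the other vertex $s\in g$ with an edge
$\set{r,y'}$. By (P4), $y'\sim s$. Also $y'$ is adjacent to a neighbor
$t\in e$ of $s$. By (P1), $s$ and $t$ are the only neighbors of $y'$ on
$H$. Writing $H=(s,t,t_1,n,s_1)$, we have $H_1=(r,y',t,t_1,n,s_1)$.

Likewise, a link from $g$ to $h'\ne e$ has the form $(s,y',r',t_1,n,s_1)$.
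Here $r\ne r'$, and $r\not\sim r'$ by (P3). So $(r,y',r',t_1,n,s_1)$ is a
hexagon, and it links $h$ to $h'$. This proves (b).

In (c), $H$ shares no gap with $C$. Hence $y'\notin H$ and
$H=(y,a,p,v,q)$, with $b,z\notin H$. Since $z\sim y$ and $z\not\sim a$,
(P1) for $H$ gives $z\not\sim v$. Neither $p$ nor $q$ is a center of $C$,
so (P1) for $C$ shows that neither is adjacent to $y'$. But we saw that a
further link at $e$ or at $g$ gives $y'$ a neighbor in each of $e$ and $g$.
\end{proof}

\subsection{Long hexagons}

\begin{lemma}\label{lem:mix}
No node has both a long link and a short link.
\end{lemma}

\begin{proof}
The node would be $\set{p,p'}$, with links $(y,p,q,y',p',r)$ and
$(w,y,p,c,p',y')$. It is not a diagonal, by Lemma \ref{lem:hex}. If
$c\not\sim q$, apply (P4) to the pentagon $(c,p,q,y',p')$ and the path
$p,y,r,p'$. This gives $c\sim y$, which is false. So $(c,q,y',p')$ is a
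square, and $c\approx y'$. By symmetry $c\approx y$, contrary to Lemma
\ref{lem:hex}.
\end{proof}

Write $[p,q;r,s]$ for the long hexagon $(y,p,q,y',s,r)$, with its lanes
$pq$ and $rs$ taken in this order. Its four \emph{corners} are, in order,
$\set{y,q}$, $\set{p,y'}$, $\set{y,s}$, $\set{r,y'}$. A \emph{move} passes
to another long hexagon by changing at most one vertex in each lane. Moves
generate an equivalence relation.

\begin{lemma}\label{lem:long}
{\rm(a)} If the $i$-th corner of a long hexagon and the $j$-th corner of
an equivalent one are diagonals, then $i=j$.

{\rm(b)} The hexagons $[p,q;r,s]$ and $[r,s;p,q]$ are not equivalent.
\end{lemma}

\begin{proof}
(a) By symmetry take $i=1$. By Lemma \ref{lem:hex}, it is enough to show
that moves preserve the following property of $[p,q;r,s]$: there is a
vertex $q_0\approx y$ for which $[p,q_0;r,s]$ is a long hexagon.

Consider a move to $[p_1,q_1;r_1,s_1]$. If $q_1\approx y$ there is nothing
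to prove. Otherwise we show that $q_0$ still works. Let $W$ be the block
of $\set{y,q_0}$. Then $p\in W$, and by Lemma \ref{lem:hex}, $r\notin W$
and $p\not\approx y'$. If $p_1\ne p$, then $q=q_1\notin W$, and
$q\sim q_0$ because $p\not\approx y'$. The path $y,p_1,q,q_0$ is not
induced, by (B3). So in all cases $p_1\sim q_0$, and $p_1\in W$.

If $r_1=r$ and $s_1\sim q_0$, the path $y,r,s_1,q_0$ violates (B3). If
$s_1=s$ and $r_1\sim q_0$, then $r_1\in W$ and $(r_1,q_0,y',s)$ is a
square, so the new hexagon has two diagonals, $\set{p_1,r_1}$ and
$\set{r_1,y'}$. Hence $q_0$ is adjacent to neither $r_1$ nor $s_1$, as
required.

(b) Suppose they are equivalent. Their class is then closed under
exchanging lanes, so by (a) none of its corners is a diagonal. Let $G$ be
the bipartite graph formed by the vertices of $A\cup A'$ that occur in the
class, and all lanes between them. No vertex of $G$ is near both $y$ and
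$y'$, so any two $G$-neighbors of a vertex are adjacent in $\Gamma$.

The lanes $pq$ and $rs$ lie in one component of $G$. A shortest path
between them extends to an induced path $v_1,\dots,v_k$ in $G$ having
these lanes as end edges. In $\Gamma$ we have $v_i\sim v_{i+2}$ and
$v_i\not\sim v_{i+3}$. No edge of $\Gamma$ joins the two lanes, so
$k\ge6$. For $1\le i\le k-4$, the vertices
$v_i,v_{i+1},v_{i+3},v_{i+4}$ either form a square, or form a pentagon
together with $y$ or $y'$. Call this hole $H_i$. The holes $H_i$ and
$H_{i+1}$ are distinct and share the gap $\set{v_{i+1},v_{i+4}}$. By (P3),
one of them is a square, so both lie in the block of that gap. Hence all
the $H_i$ lie in one block. It contains $\set{p,r}$ and $\set{q,s}$,
contrary to Lemma \ref{lem:hex}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:chain}}
Suppose $e_0,\dots,e_k$ is a shortest such chain. Then $k\ge1$, and only
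$e_0$ is $y$-bound. By Lemma \ref{lem:pent}, the chain has no pentagon
link: (a) and (c) exclude one at either end, and (b) excludes one in the
interior. The first link is not a block link, since that block would
contain $y$ by (B1), making $e_1$ $y$-bound.

Suppose the first link is long. The nodes of a long link are not
diagonals, so by Lemma \ref{lem:mix} all the links are long. We can order
their lanes so that consecutive hexagons differ by a move, and the first
is $[p,q;r,s]$ with $e_0=\set{q,r}$. Then $q\approx y$. By Lemma
\ref{lem:long}(a), the vertex of $e_k$ in $A$ is not near $y'$, so $e_k$
is not $y'$-bound. Moreover, $f$ lies on no pentagon, since $q$ would
violate (P2). So $e_k$ is not special either, a contradiction.

The first link is therefore a short hexagon $(w,y,p_0,c_0,p',y')$. By
Lemma \ref{lem:hex}, $e_0=\set{w,c_0}$ and $c_0\approx y$. Put
\[
A_0=\set{q\in A\mid (w,y,q,c_0,p',y')\text{ is a hexagon}}.
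\]
In each of these hexagons, $\set{y,c_0}$ is the only diagonal. We show
that the chain never ends, using the following rule, which comes from
Lemma \ref{lem:mix}:
\begin{itemize}
\item[$(*)$] If $e_j$ is reached by a short link, and is neither terminal
nor a diagonal, then $j<k$ and the next link is short.
\end{itemize}
Note that a node of a short link with one vertex in $A$ and one in $A'$
is never $y'$-bound, by Lemma \ref{lem:hex}.

\smallskip\noindent
\emph{Step 1. The vertex $p'$ has no neighbor in $A$. No vertex of $A'$ is
adjacent both to $c_0$ and to a vertex of $A_0$. If $C$ exists, then
$a\notin A_0$.}

Suppose $ss'$ is a lane with $s'\sim c_0$, and with $s'=p'$ or
$s\in A_0$. Then $w$ is adjacent to at most one of $s,s'$. If it is
adjacent to one, we get a square with diagonal $\set{w,p'}$ or
$\set{w,s}$, respectively, which is impossible. Otherwise
$(y,s,s',y',w)$ is a pentagon, and $c_0$ violates (P2). Finally, if
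$a\in A_0$, then (P4) for the path $a,c_0,p',y'$ gives $b\sim c_0$,
contrary to the second assertion.

\smallskip
Call a vertex $c\notin f$ \emph{remote} if it is near neither $y$ nor
$y'$. Its neighbors in $A$ form a clique, as do its neighbors in $A'$. A
remote vertex $c$ has \emph{level one} if $c\sim c_0$ and $c\approx p'$.
It has \emph{level two} if there is a pentagon
\[
Q=(q,c_0,p',q',c),\qquad q\in A_0,\quad q'\in A',
\]
with a center of level one. Such a $Q$ lies in no block, as $\set{q,p'}$
is not a diagonal.

\smallskip\noindent
\emph{Step 2. If $r\in A$ and $r'\in A'$ are adjacent to a vertex $c$ of
level one, then $r\in A_0$, and $r'=p'$ or $r'\sim p'$.}

By (B3), the path $y,r,c,c_0$ is not induced, so $r\sim c_0$. By Step 1,
$r\not\sim p'$. If $r\sim w$, then $(w,r,c_0,p',y')$ is a pentagon lying
in no block, and $c$ violates (P2). So $r\in A_0$. The assertion about
$r'$ is clear if $c\sim p'$. Otherwise $\set{c,p'}$ is a diagonal whose
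block omits $y'$, and we apply (B3) to the path $c,r',y',p'$.

\smallskip\noindent
\emph{Step 3. Let $e_j=\set{q,q'}$, with $q\in A$ and $q'\in A'$, be
reached by a short link. Suppose that $j=1$, or that $q,q'$ have a common
neighbor $c_1$ of level one. Then a short link follows, and $e_{j+1}$
contains a vertex of level one or two.}

We have $q\in A_0$, and $q'=p'$ if $j=1$. Suppose $j>1$, and let $w_1$ be
the common neighbor of $y,y'$ in $e_{j-1}$. If $q'\sim c_0$, then
$w_1\not\sim c_0$, because $c_0\not\approx y'$. So $e_j$ would be linked
to the $y$-bound node $\set{w_1,c_0}$, contrary to minimality. Hence, by
Step 2, $q,c_0,p',q'$ is an induced path when $j>1$. Since $\set{q,p'}$ is
not a diagonal, (B3) shows that $e_j$ is not one. By Step 1, $e_j$ is not
special. By $(*)$, a short link follows. So $e_{j+1}$ contains a common
neighbor $c$ of $q,q'$ with $c\not\sim y'$ and $c\not\approx y$. There are
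three cases.

If $c\sim p'$, then $c\sim c_0$ because $\set{q,p'}$ is not a diagonal,
and $c\not\sim w$ because $c\not\approx y$. So $(w,y,q,c,p',y')$ is a
hexagon. As there is no obstruction of type (III), $c\not\approx y'$.
Thus $c$ has level one.

If $c\not\sim p'$ and $c\sim c_0$, then $(c_0,p',q',c)$ is a square. Its
block omits $y'$, since $c_0\not\approx y'$. By (B1), $c\not\approx y'$,
and again $c$ has level one.

Otherwise $Q=(q,c_0,p',q',c)$ is a pentagon. By (P2), $c\not\approx y'$.
As $c_1\sim c_0$, we have $c_1\ne c$, so $c_1$ is a center of $Q$ by (P1).
Thus $c$ has level two.

\smallskip\noindent
\emph{Step 4. If $e_j$ is reached by a short link and contains a vertex
$c$ of level one or two, then $j+2\le k$, and the same holds for
$e_{j+2}$.}

The node $e_j$ consists of $c$ and a common neighbor of $y,y'$. It is not
terminal, and it is not a diagonal, being an antipodal pair. By $(*)$,
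$e_{j+1}=\set{r,r'}$, where $r\in A$ and $r'\in A'$ are adjacent to $c$.
If $c$ has level one, apply Step 3.

Suppose $c$ has level two, with pentagon $Q$ as above and center $c_1$ of
level one. We claim that $q'$ is the only neighbor of $c$ in $A'$. Let
$s'$ be such a neighbor. The path $c,s',y',p'$ is not induced, since (P4)
would give $y'\sim c_1$. So $s'\sim p'$. By Step 1, $s'$ is not a center
of $Q$, so $s'=q'$ by (P1).

In particular $r'=q'$. If $r\sim c_1$, apply Step 3. Assume then that
$r\not\sim c_1$. Now $r\notin Q$ and $r\sim q$. Also $r$ is not a center
of $Q$, because two non-adjacent centers would put $Q$ in a block. By
(P2), $e_{j+1}=\set{r,q'}$ is not a diagonal. If $r=a$, then (P4) for $C$
and the path $a,c,q',y'$ gives $b\sim c$ and $q'\ne b$, contrary to the
claim. So $e_{j+1}$ is not special.

By $(*)$, a short link follows, and $e_{j+2}$ contains a common neighbor
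$c'$ of $r,q'$ with $c'\not\sim y'$ and $c'\not\approx y$. The path
$q,r,c',q'$ is not induced, since (P4) would give $r\sim c_1$. So
$c'\sim q$. By (P1), either $c'=c$, or $c'$ is a center of $Q$. In the
latter event $c'\sim p'$, and the first case of Step 3 shows that $c'$ has
level one.

\smallskip
Step 3 with $j=1$, followed by Step 4 repeatedly, shows that the chain is
infinite. This contradiction proves the proposition. \qed

\section{Trivial Massey products}\label{sec:triv}

We now prove ``(i)$\Rightarrow$(ii)'' of Theorem \ref{th:main}. Recall that
$\Gamma$ has no obstruction. We show, by induction on the number of
vertices, that every defined product $\angl{\alpha,\beta,\gamma}$ of
classes of degree three is trivial.

\subsection{Splitting the middle class}
Write $\beta$ as a sum with one term for each block and one for each
non-diagonal gap. By \eqref{eq:zero}, each term has zero product with
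$\alpha$ and with $\gamma$. The equations \eqref{eq:omega} are linear in
$(\beta,X,Y)$. So we may assume either that $\beta\ne0$ is supported in a
block, or that $\beta=[f]$ for a non-diagonal gap $f$.

\subsection{A middle class in a block}\label{ss:block}
This is the only place where we divide by $2$. Let $\beta$ be supported in
the block $W$, and let $\alpha_W,\gamma_W$ be the parts of $\alpha,\gamma$
supported in $W$.

If $\beta$ involves two factors of $W$, then \eqref{eq:zero} shows that
$\alpha_W$ and $\gamma_W$ are multiples of $\beta$, and we put $X_W=Y_W=0$.
If $\beta$ involves only one factor, then \eqref{eq:zero} shows that
$\alpha_W$ and $\gamma_W$ are supported in that factor, and the induction
hypothesis applies to it. In both cases we get $X_W,Y_W$, with
multidegrees inside $W$, such that $dX_W=\alpha_W\beta$,
$dY_W=\gamma_W\beta$, and $\alpha_WY_W+\gamma_WX_W$ is exact.

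Let $e\not\subseteq W$ and $f=\set{y,y'}\subseteq W$ be disjoint gaps, so
that $e$ is a node for $f$. By (B1), a vertex outside $W$ is near at most
one of $y,y'$. We choose a weight for $e$ which is supported on pairs
$\set{v,t}$ with $v\in e\setminus W$ and $v\not\approx t$, and which gives
the same total to each $v\in e\setminus W$.
\begin{itemize}
\item Suppose $e$ lies in a block $W'$. By (B1) and (B2), some $t\in f$ is
near no vertex of $W'\setminus W$. Fix such a $t$, depending only on $f$
and $W'$, and use only pairs containing $t$.
\item Suppose $e$ is not a diagonal, and one vertex of $f$ is near all of
$e\setminus W$. Use only pairs containing the other vertex of $f$.
\item In the remaining case, call $e$ \emph{free}. If
$e\setminus W=\set v$, put weight $\frac12$ on $\set{v,y}$ and on
$\set{v,y'}$. Otherwise we can write $e=\set{v,v'}$ with
$v\not\approx y$ and $v'\not\approx y'$; put weight $\frac12$ on these two
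pairs. Either way, $m=\frac12$.
\end{itemize}
Let $X^{ef}$ be the corresponding combination of the primitives
\eqref{eq:prim}. Put $X^e=\sum_f\beta_fX^{ef}$, so that
$dX^e=\hat e\beta$. With sums over gaps not contained in $W$, set
$X=X_W+\sum\alpha_eX^e$ and $Y=Y_W+\sum\gamma_eX^e$. Up to a coboundary,
$\omega$ is then a linear combination of the cocycles
\begin{equation}\label{eq:three}
\hat eY_W+\gamma_WX^e,\qquad \hat eX_W+\alpha_WX^e,\qquad
\hat eX^{gf}+\hat gX^{ef},
\end{equation}
where $e,g\not\subseteq W$ and $f\subseteq W$. We show that each is exact.

By \eqref{eq:prim}, $X^e$ is the average, over $v\in e\setminus W$, of
cochains of the form $\varepsilon_v\beta-e_v\theta_v$, each with
differential $\hat e\beta$. The cocycle
\[
\hat eY_W+\gamma_W(\varepsilon_v\beta-e_v\theta_v)-d(\varepsilon_vY_W)
=e_vY_W-\gamma_We_v\theta_v
\]
is supported on edges at $v$, in multidegrees inside $e\cup W$. By Lemma
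\ref{lem:convex}, no hole in $e\cup W$ passes through $v$. So the first
cocycle in \eqref{eq:three} is exact, and likewise the second.

For the third, we may assume that $e,f,g$ are disjoint, and use Lemma
\ref{lem:holes}. Squares of kind (1) give zero, since our weights vanish
on diagonals. A pentagon containing $f$, or a hole of kind (3), would lie
in $W$ by (B1) and (B3), which is impossible. A link that lies in a block
gives zero, by the choice of $t$. It remains to see that the nodes of any
other link $H$ are free.

Let $H=(y,p,c,c',p')$ be a pentagon, and consider its node
$e=\set{p,c'}$; the other cases are symmetric. No gap of $H$ is a
diagonal. So $c'\not\approx y$, and hence $c'\notin W$. If $y'$ were near
all of $e\setminus W$, we would have $c'\approx y'$, and $p\in W$ by (B1).
Then $p'\notin W$, and $y\approx p'\approx c'\approx y'$ would violate
(B2). So $e$ is free.

Let $H$ be a hexagon. By Lemma \ref{lem:hex}, $H=(w,y,p,c,p',y')$, and $f$
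is its only diagonal. Thus $p\not\approx y'$, $p'\not\approx y$, and $c$
is near neither $y$ nor $y'$. These three vertices lie outside $W$, and
both $\set{w,c}$ and $\set{p,p'}$ are free. Hence $\omega$ is exact.

\subsection{A middle gap on no square or pentagon}\label{ss:gap}
Let $\beta=[f]$, where $f=\set{y,y'}$ is not a diagonal. We shall
\emph{mark} one cross gap of each node $e$, and let $X^e$ be the
corresponding primitive \eqref{eq:prim}. Put $X=\sum\alpha_eX^e$ and
$Y=\sum\gamma_eX^e$, summed over nodes. Gaps that meet $f$ annihilate
$\hat f$, $X$ and $Y$. So
\[
\omega=\sum\alpha_e\gamma_g\,(\hat eX^g+\hat gX^e),
\]
summed over pairs of disjoint nodes.

Assume first that $f$ lies on no pentagon. Give a component of the graph
of links the \emph{color} $y$ if it contains a $y'$-bound node, and the
color $y'$ otherwise. By Proposition \ref{prop:chain}, a node of color $t$
is never $t$-bound. So we can mark a cross gap that contains $t$ and is
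not a diagonal. Then all holes of kinds (1) and (2) give zero.

To handle kind (3), we specify some of these marks. By Lemma
\ref{lem:long}(b), exchanging lanes pairs off the equivalence classes of
long hexagons. By Lemma \ref{lem:long}(a), we can select one class from
each pair so that $\set{p,y'}$ and $\set{y,s}$ are not diagonals for any
$[p,q;r,s]$ in a selected class. For each such hexagon, mark $\set{p,y'}$
for the node $\set{p,r}$, and $\set{y,s}$ for the node $\set{q,s}$. This
is unambiguous, because two long hexagons sharing one of these nodes
differ by a move when their lanes are ordered compatibly. It respects the
colors, because $\set{p,r}$ is $y$-bound and $\set{q,s}$ is $y'$-bound.
Now all holes give zero, and $\omega$ is exact.

\subsection{A middle gap on a pentagon}
Finally, suppose that the non-diagonal gap $f$ lies on $C=(y,a,b,y',z)$.
Here we start from a marking as above, and then correct $X$ and $Y$ in a
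way that depends on $\alpha$ and $\gamma$. By symmetry, we may assume that
if $\set{b,z}$ occurs in $\alpha$ or $\gamma$, then $\set{a,z}$ also
occurs in one of them.

Let $S$ be the set of neighbors of $b$ in $A'$. Let $Z$ be the set of
vertices of lanes other than $ab$. By (P4), a vertex of $Z$ lies outside
$C$ and is adjacent to $z$. By (P2), it is near neither $a$ nor $b$, and
is near only one of $y,y'$. Call the nodes $\set{a,v}$ and $\set{b,v}$
with $v\in Z$ \emph{exceptional}. We use the representatives
$\hat f=x_yu_{y'}$, and $x_au_v$, $x_bu_v$ for $v\in Z\cup\set z$.

\smallskip\noindent\emph{The marking.}
Consider a special node $\set{a,v}$ with $v\notin Z\cup S$. It has no
block link, by (P2). It has no long link, since $v\notin Z$. It has no
short link, since (P4) for a path $a,c,v,y'$ would give $v\in S$. By Lemma
\ref{lem:pent}, its component contains no $y$-bound node and no node
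containing $b$.

Give the color $y$ to these components, and to those containing a
$y'$-bound node. Give the color $y'$ to the rest. By Proposition
\ref{prop:chain}, with $y$ and $y'$ exchanged, a node of color $y$ is
neither $y$-bound nor of the form $\set{b,v}$ with $v\notin C$ and
$v\approx y$. We can therefore mark as in \S\ref{ss:gap}, with two further
requirements:
\begin{itemize}
\item for a node $\set{b,v}$ with $v\notin C\cup Z$, the mark is not
$\set{b,y}$;
\item for a node $\set{a,v}$ with $v\notin C\cup Z\cup S$, the mark is not
$\set{a,y'}$.
\end{itemize}
These do not conflict with the rule for kind (3), since a node on a long
hexagon that contains $a$ or $b$ is exceptional. By Lemma \ref{lem:holes},
$\omega$ is now exact except possibly in the multidegrees $C\cup\set v$
with $v\in S\cup Z$.

\smallskip\noindent\emph{The correction along $S$.}
Let $v\in S$. By (P1), $C$ is the only hole in $C\cup\set v$. The only
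pair of nodes that contributes there is $\set{a,v},\set{b,z}$. So if
$\omega$ is not exact in this multidegree, $\set{a,z}$ occurs in $\alpha$
or $\gamma$.

Consider the cocycle $\kappa=x_yu_{y'}u_bu_v$. For a gap $g$ disjoint from
its multidegree, $\hat g\kappa$ is supported on edges at $y$. A hole
through $y$ in $g\cup\set{y,y',b,v}$ consists of $y$, $g$, and one or two
vertices of the triangle $\set{y',b,v}$. It is not a square, since none of
these three vertices is near $y$; for $v$, this is (P2). So it is a
pentagon sharing a gap with $C$. Hence it is $C$, and $g=\set{a,z}$. In
that case $\hat g\kappa$ has value $\pm1$ on $C$. Adding a multiple of
$\kappa$ to $X$ or $Y$ therefore makes $\omega$ exact in multidegree
$C\cup\set v$, and changes no other component of its class.

\smallskip\noindent\emph{The correction along $Z$.}
Call the multidegrees $f\cup\set{a,b,v,v'}$, with $v,v'\in Z\cup\set z$,
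\emph{exceptional}. Let $e$ be an exceptional node. Neither $e$ nor any of
its cross gaps is a diagonal. It has no pentagon link, by Lemma
\ref{lem:pent}(c) and its mirror image. It has no short link, by (P4).
So, for a node $g$ disjoint from $e$, any hole in $e\cup f\cup g$ is
either $C$ or a long hexagon with the lane $ab$. In both cases
$e\cup f\cup g$ is exceptional. Thus we may choose the components of $X,Y$
at exceptional nodes afresh, without affecting the class of $\omega$ in
non-exceptional multidegrees. The components at $\set{a,z}$ and
$\set{b,z}$ are unique up to coboundaries, as these nodes form paths with
$f$.

Let $U$ be the span of the $u_v$ with $v\in Z$, and let
$U^+=U\oplus\k u_z$. Write the parts of $\alpha$ and $\gamma$ on the nodes
just mentioned as
\[
x_a\ell_1+x_b\ell_2\quad\text{and}\quad x_a\ell_3+x_b\ell_4,
\qquad \ell_i\in U^+ .
\]
Put $\pi=u_yu_{y'}$. For $\ell\in U^+$ we have $x_b\ell\hat f=0$ and
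$d(x_a\ell\pi)=-x_a\ell\hat f$. So we may take the corresponding parts of
$X$ and $Y$ to be $-x_a\ell_1\pi$ and $-x_a\ell_3\pi$. The part of
$\omega$ in exceptional multidegrees becomes
\begin{equation}\label{eq:defect}
-x_ax_b\,(\ell_2\ell_3+\ell_4\ell_1)\,\pi .
\end{equation}

For $v\in Z$, the component of $a$ in the graph induced on
$f\cup\set{a,v}$ omits $y'$. Its indicator function is, up to sign, a
cocycle $x_au_v\pi+\cdots$, where the other terms are divisible by $x_y$
or $x_v$. Multiplying it by $x_a$ gives $0$, and multiplying it by $x_b$
gives $x_ax_bu_v\pi$. There is a similar cocycle with $a$ and $b$
exchanged. By adding these cocycles to $X$ and $Y$, we can change
\eqref{eq:defect} by any element of $x_ax_b\big(\sum_i\ell_iU\big)\pi$.

This suffices, because $\ell\ell'\in\ell U+\ell'U$ for all
$\ell,\ell'\in U^+$. Indeed, this is clear if $\ell\in U$. Otherwise
$\ell'-\tau\ell\in U$ for some $\tau\in\k$, and
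$\ell\ell'=\ell(\ell'-\tau\ell)$. Hence $\omega$ can be made exact, and
the induction is complete. \qed

\section{Obstruction graphs and moment-angle manifolds}\label{sec:appl}

\subsection{Twelve vertices}
We now finish the proof of Theorem \ref{th:main}. Together with the
squares and pentagons that witness it, an obstruction of type (I), (II) or
(III) involves at most $4+4\cdot2$, $6+2\cdot2$ or $7+2\cdot2$ vertices,
respectively. Hence (ii) and (iii) are equivalent. The last assertion of
the theorem was shown in Section \ref{sec:nontriv}. Sharpness follows from
the next example.

\begin{example}
Take four vertices $c_i$, with $i\in\mathbb Z/4$. For each $i$, add two
vertices adjacent only to $c_i$ and $c_{i+1}$. The result is a necklace of
four squares, with twelve vertices. It has an obstruction of type (I),
with $f=\set{c_1,c_3}$ and $e=\set{c_2,c_4}$.

The necklace has no pentagons or hexagons. An obstruction in an induced
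subgraph thus has type (I), and $e\cup f$ is a four-cycle of near pairs
that is not a square. Two vertices are near only if they lie in one of the
four squares. So $e\cup f=\set{c_1,c_2,c_3,c_4}$, and all four squares are
needed as witnesses. No proper induced subgraph has an obstruction.
\end{example}

\subsection{Graphs without squares}

\begin{corollary}\label{cor:sqfree}
Let $\k$ be any field, and suppose that $\Gamma$ has no squares. Then
$\Mo_K$ has a non-trivial triple Massey product of classes of degree three
if and only if two distinct pentagons of $\Gamma$ share a gap.
\end{corollary}

\begin{proof}
There are no blocks, so \S\ref{ss:block} is not needed, and (i) is
equivalent to (ii) in every characteristic. If two pentagons share a gap,
there is an obstruction, by (P3).

Conversely, any obstruction has type (I), and each cross gap of its node
$e$ lies on a pentagon containing $f$ but not $e$. Suppose there is only
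one pentagon $C=(y,a,b,y',z)$ through $f$. Up to symmetry, $e=\set{a,v}$
with $v\notin C$. Then $v$ lies in no cross gap, so $v\sim y,y'$. As there
are no squares, $v\not\sim b$. Thus $(y,a,b,y',v)$ is a second pentagon
through $f$, a contradiction.
\end{proof}

\subsection{Fullerenes}
A \emph{fullerene} is a simple $3$-polytope $P$ whose facets have five or
six sides. Let $K$ be the dual triangulation of $S^2$, so that
$\Mo_P=\Mo_K$ is a closed manifold. We use the following facts
\cite[Corollary 3.16 and Theorem 3.19]{BE}. The graph of $K$ has no
squares. The neighbors of a vertex of degree five form a pentagon. If the
graph has any other pentagon, then $P$ is a tube with two dodecahedral
caps, and in particular has adjacent pentagonal facets.

\begin{corollary}\label{cor:full}
Over any field, the moment-angle manifold of a fullerene $P$ has a
non-trivial triple Massey product of classes of degree three if and only
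if two pentagonal facets of $P$ are adjacent.
\end{corollary}

\begin{proof}
If $v,v'$ are adjacent vertices of degree five, the pentagons around them
are distinct. They share the gap formed by the third vertices of the two
triangles on $\set{v,v'}$. Conversely, suppose that no two vertices of
degree five are adjacent. Then every pentagon surrounds such a vertex. If
two pentagons shared a gap, that gap and the two surrounded vertices would
form a square. Now apply Corollary \ref{cor:sqfree}.
\end{proof}

\end{document}
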